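\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Nak}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\act}{\triangleleft}
\newcommand{\tr}{\mathtt{t}}
\newcommand{\ctr}{\widetilde{\mathtt{t}}}
\newcommand{\cl}{\mathtt{cl}}
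\newcommand{\piv}{\mathfrak{p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Rep}{\mathrm{Rep}}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title{Modified traces and the derived Nakayama functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shibata and Shimizu identified twisted module traces on the projective objects of a finite abelian category with morphisms into its Nakayama functor. We remove both the finiteness and the need for projective objects, by letting traces live on Ext groups and deriving the Nakayama functor. For an indecomposable exact module category over an arbitrary tensor category, we determine when a non-degenerate twisted trace exists, and we show that its degree, its twist and, up to a scalar, the trace itself are unique. For an arbitrary tensor category, we classify the one-sided and two-sided modified traces of every degree on the objects of finite projective dimension. Unimodularity and sphericity turn out to govern the traces of top degree, and not the ordinary ones.
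\end{abstract}

\maketitle

\section{Introduction}

A modified trace replaces the categorical trace on a tensor ideal where the latter vanishes \cite{GKP1}. Shibata and Shimizu \cite{SS1} described such traces on the projective objects of a finite abelian category $\cM$ with an action of a rigid monoidal category $\cC$. Their main theorem says that module-compatible $F$-twisted traces correspond to morphisms of twisted module functors from $F$ to the Nakayama functor of \cite{FSS}; see also \cite{SW}. They deduce that a non-degenerate trace is essentially unique if $\cM$ is indecomposable and exact. They also deduce that a pivotal finite tensor category has a non-zero right (two-sided) modified trace on its projective objects exactly when it is unimodular (spherical).

Parts of this theory are known for infinite tensor categories with enough projectives, namely the existence of twisted traces \cite{GKP2}, and the Nakayama functor and sphericity \cite{SS2}. Many tensor categories, however, have no non-zero projective object. Moreover, the Nakayama functor of a locally finite category can be zero, or fail to preserve finite length \cite{SS2}. The purpose of this paper is to extend the results of \cite{SS1} to such categories.

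The additive group in characteristic zero suggests how to proceed. It has no non-zero projective representation of finite dimension, but Poincar\'e duality provides non-degenerate traces on the groups $\Ext^1(X,X)$. We therefore consider {\em traces of degree $n$}, which are families of linear forms
\[
  \tr_P : \Ext^n_{\cM}(P, F(P)) \to \kk
\]
subject to the usual axioms. The projective objects are replaced by the class $\cP(\cM)$ of objects of finite projective dimension. The Nakayama functor is replaced by a functor $\bN$ whose values are complexes of injective ind-objects, as in the Auslander--Reiten formula of Krause and Le \cite{KL}. Its cohomology gives functors $\Nak_j : \cM \to \mathrm{Ind}(\cM)$ for $j \ge 0$. The main theorem of \cite{SS1} then takes the following form.

\begin{theorem}[{\it cf}. Theorems~\ref{thm:bijection} and~\ref{thm:compatible}]
\label{thm:intro-1}
Let $\cM$ be a noetherian abelian category on which a rigid monoidal category $\cC$ acts linearly. Let $\cI \subset \bD^b(\cM)$ be any $\cC$-stable full subcategory, and let $\Sigma : \cI \to \bD^b(\cM)$ be a twisted module functor. Then $\Sigma$-twisted traces on $\cI$ correspond bijectively to natural transformations $\xi : \Sigma \to \bN|_{\cI}$. A trace is non-degenerate if and only if $\xi$ is invertible, and module-compatible if and only if $\xi$ is a morphism of twisted module functors.
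\end{theorem}

Once $\bN$ is available, this follows quickly from its universal property. The real difficulty is that $\bN(X)$ is in general unbounded and has cohomology of infinite length, so that non-degenerate traces need not exist. Our main result says when they do. In the next three theorems $\kk$ is algebraically closed.

\begin{theorem}[{\it cf}. Theorem~\ref{thm:gorenstein}]
\label{thm:intro-2}
For an indecomposable exact module category $\cM$ over an arbitrary tensor category $\cC$, the following are equivalent:
\begin{enumerate}
\item Some non-zero $\cC$-stable subcategory of $\cM$ has a non-degenerate module-compatible $F$-twisted trace of degree $n$, for some $F$ and $n$.
\item $\cP(\cM) \ne 0$, and some value of the first non-zero functor $\Nak_e$ has a non-zero quotient of finite length.
\item $\cP(\cM) \ne 0$, only one functor $\Nak_d$ is non-zero, and $\Nak_d$ is an autoequivalence of $\cM$.
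\end{enumerate}
In this case $n = d$, $F \cong \Nak_d$, and the trace is unique up to a scalar.
\end{theorem}

We then call $\cM$ {\em Gorenstein of dimension $d$}. For finite categories the conditions hold automatically with $d = 0$, and we recover \cite[Theorem 6.2]{SS1}.

For $\cM = \cC$ we can classify the traces of all degrees, whether or not $\cC$ is Gorenstein. Put $\omega = \bN(\one)$. If $\cC$ is Gorenstein, then $\omega$ is quasi-isomorphic to $\alpha[d]$ for an invertible object $\alpha$, and we call $\cC$ {\em unimodular} if $\alpha \cong \one$.

\begin{theorem}[{\it cf}. Theorem~\ref{thm:all-degrees} and Corollary~\ref{cor:ext}]
\label{thm:intro-3}
Let $\cC$ be a pivotal tensor category with $\cP(\cC) \ne 0$, and let $n \ge 0$. The right modified traces of degree $n$ on $\cP(\cC)$ correspond to the morphisms $\one[n] \to \omega$ in the derived category. If $\cC$ is Gorenstein of dimension $d$, they form the space $\Ext^{d-n}_{\cC}(\one, \alpha)$.
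\end{theorem}

\begin{theorem}[{\it cf}. Corollaries~\ref{cor:ext} and~\ref{cor:spherical}]
\label{thm:intro-4}
A pivotal Gorenstein tensor category $\cC$ of dimension $d$ has a non-zero right {\em (}two-sided{\em )} modified trace of degree $d$ on $\cP(\cC)$ if and only if it is unimodular {\em (}spherical{\em )}. If $\cC$ is ribbon, these two conditions coincide.
\end{theorem}

Gorenstein categories are common. In characteristic zero they include all finitely generated symmetric tensor categories of moderate growth. In characteristic $p$ they include the representation categories of compact $p$-adic Lie groups. The degree in Theorem~\ref{thm:intro-4} is essential: for $d = 1$, Example~\ref{ex:graded} shows that unimodularity is neither necessary nor sufficient for the existence of a non-zero ordinary modified trace on $\cP(\cC)$, and that such a trace need not be unique.

\begin{remark}
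The functor $\bN$ is due to Krause and Le \cite{KL}; see also \cite{IK}. Its twisted module structure is modelled on \cite{FSS, SS1}. The implication (2) $\Rightarrow$ (3) of Theorem~\ref{thm:intro-2} is an analogue for module categories of Sullivan's uniqueness theorem for integrals \cite{Su} and of Farrell's criterion for Poincar\'e duality groups \cite{Fa}. The object $\alpha$ is an analogue of the homological integral of \cite{LWZ}. For Artin--Schelter (co-)Gorenstein Hopf algebras, Wu and Zhu \cite{WZ} use such integrals to prove an $S^4$-formula.
\end{remark}

One point is left open. We do not know whether the condition $\cP(\cM) \ne 0$ in Theorem~\ref{thm:intro-2}(2) always follows from the other condition there. Theorem~\ref{thm:automatic} proves this for a large class of tensor categories $\cC$.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} recalls facts about complexes of injectives. Sections~\ref{sec:traces} and~\ref{sec:compatible} construct $\bN$ and prove Theorem~\ref{thm:intro-1}. Section~\ref{sec:exact} treats exact module categories and contains the proof of Theorem~\ref{thm:intro-2}. Section~\ref{sec:tensor} specializes to tensor categories, and Section~\ref{sec:examples} gives examples.

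\section{Preliminaries}
\label{sec:prelim}

\subsection{Module categories}

We work over a field $\kk$, which is algebraically closed from Section~\ref{sec:exact} on. The categories $\cC$ and $\cM$ are essentially small, and functors between linear categories are linear.

Our conventions are those of \cite[Section 2]{SS1}. Monoidal and module categories are strict. The left dual of $X$ comes with $\ev_X : X^* \otimes X \to \one$ and $\coev_X : \one \to X \otimes X^*$, and the right duality ${}^*(-)$ is inverse to $(-)^*$.

A rigid monoidal category $\cC$ {\em acts linearly} on an abelian category $\cM$ if $\cM$ is a right $\cC$-module category and each functor $(-) \act X$ is linear. These functors are exact, because of the adjunctions
\begin{equation}
\label{eq:adj}
  (-) \act {}^*X \ \dashv \ (-) \act X \ \dashv \ (-) \act X^*.
\end{equation}
A full subcategory is {\em $\cC$-stable} if it is closed under the action. A {\em twisted module functor} is a functor $\Sigma$ with isomorphisms
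\[
  \Psi^{\Sigma}_{M,X} : \Sigma(M) \act X^{**} \to \Sigma(M \act X),
\]
natural in $M$ and $X$, such that $\Psi^{\Sigma}_{M,\one} = \id$ and $\Psi^{\Sigma}_{M,X \otimes Y} = \Psi^{\Sigma}_{M \act X,Y} (\Psi^{\Sigma}_{M,X} \act Y^{**})$.

\subsection{Complexes of injectives}

Let $\cM$ be a $\kk$-linear abelian category in which every object is noetherian. Its ind-completion $\hM$ is a locally noetherian Grothendieck category. Let $\bK$ be the homotopy category of all complexes of injective objects of $\hM$. We use the following facts; (K1) and (K2) are \cite[Proposition 2.3 and Lemma 2.1]{Kr}, and (K3) is standard.
\begin{itemize}
\item[(K1)] $\bK$ is compactly generated, and taking injective resolutions identifies $\bD^b(\cM)$ with its subcategory of compact objects.
\item[(K2)] For $Y \in \cM$ and $J \in \bK$, the space $\Hom_{\bK}(Y[j], J)$ is the cokernel of $\Hom(Y, J^{-j-1}) \to \Hom(Y, Z^{-j})$, where $Z^i \subset J^i$ denotes the cocycles.
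\item[(K3)] If $J$ is bounded below, then $\Hom_{\bK}(-,J) = \Hom_{\bD(\hM)}(-,J)$.
\end{itemize}
We regard $\bD^b(\cM)$ as a subcategory of $\bK$. An unadorned $\Hom$ between complexes is taken in $\bK$.

\begin{lemma}
\label{lem:bounded}
A complex $J \in \bK$ is isomorphic to one concentrated in degrees $\ge -m$ if and only if $\Hom(Y[j],J) = 0$ for all $Y \in \cM$ and $j > m$. In this case $\Hom(Y[m],J) = \Hom(Y,H^{-m}J)$.
\end{lemma}
\begin{proof}
Assume the vanishing, and let $j > m$. By (K2), the sequence
\[
  0 \to Z^{-j-1} \to J^{-j-1} \to Z^{-j} \to 0
\]
is exact and $\Ext^1(Y,Z^{-j-1}) = 0$ for all $Y \in \cM$. By Baer's criterion $Z^{-j-1}$ is injective. So the sequence splits and $Z^{-j}$ is injective. Hence the subcomplex $\cdots \to J^{-m-2} \to J^{-m-1} \to \mathrm{Im}(\partial^{-m-1})$ is a contractible complex of injectives, and $J$ is isomorphic to the quotient by it. The remaining assertions follow from (K2).
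\end{proof}

We write $\pd X \le m$ if $\Ext^j_{\cM}(X,-) = 0$ for all $j > m$. The subcategory $\cP(\cM)$ of objects with $\pd X < \infty$ is closed under retracts, and it contains the third term of a short exact sequence whenever it contains the other two. By \eqref{eq:adj}, it is stable under any linear action of a rigid category.

\section{Twisted traces and the derived Nakayama functor}
\label{sec:traces}

\subsection{Twisted traces}

Let $\cM$ be noetherian.

\begin{definition}
Let $\cI \subset \bD^b(\cM)$ be a full subcategory and $\Sigma : \cI \to \bD^b(\cM)$ a functor. A {\em $\Sigma$-twisted trace} on $\cI$ is a family of linear forms $\tr_P$ on $\Hom(P,\Sigma P)$, for $P \in \cI$, such that
\[
  \tr_P(gf) = \tr_Q(\Sigma(f) g) \qquad (f : P \to Q, \ g : Q \to \Sigma P).
\]
It is {\em non-degenerate} if the map $\Hom(Y,\Sigma P) \to \Hom(P,Y)^*$, $h \mapsto \tr_P(h \circ -)$, is bijective for all $P \in \cI$ and $Y \in \bD^b(\cM)$.

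If $\cI \subset \cM$ and $\Sigma = F(-)[n]$ for an endofunctor $F$ of $\cM$, we speak of an {\em $F$-twisted trace of degree $n$}.
\end{definition}

\subsection{The derived Nakayama functor}

For $X \in \bD^b(\cM)$, the functor $\Hom(X,-)^*$ on $\bK$ is cohomological and sends coproducts to products. By (K1) and Brown representability \cite[Theorem 3.1]{Ne}, there are an object $\bN X \in \bK$ and a linear form $\ctr_X$ on $\Hom(X,\bN X)$ such that
\begin{equation}
\label{eq:univ}
  \Hom(J,\bN X) \to \Hom(X,J)^*, \qquad h \mapsto \ctr_X(h \circ -),
\end{equation}
is bijective for all $J \in \bK$. For $f : X \to X'$, define $\bN f : \bN X \to \bN X'$ by
\begin{equation}
\label{eq:Nf}
  \ctr_{X'}(\bN f \circ g) = \ctr_X(gf) \qquad (g : X' \to \bN X).
\end{equation}
This gives the {\em derived Nakayama functor} $\bN : \bD^b(\cM) \to \bK$. We put
\[
  \Nak_j : \cM \to \hM, \qquad \Nak_j(X) = H^{-j}(\bN X).
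\]
For modules over a finite-dimensional algebra $A$, the complex $\bN X$ is obtained by applying $A^* \otimes_A (-)$ to a projective resolution of $X$ \cite{KL}. So $\Nak_0$ is the functor used in \cite{SS1}.

A {\em Serre dual} of $X$ is an object of $\bD^b(\cM)$ that represents $\Hom(X,-)^*$ on $\bD^b(\cM)$.

\begin{lemma}
\label{lem:N}
Let $X, X' \in \cM$.
\begin{enumerate}
\item $\Nak_j = 0$ for $j < 0$.
\item $\pd X \le m$ if and only if $\bN X$ is isomorphic to a complex concentrated in degrees $\ge -m$.
\item If $\Hom(X,X')$ is finite-dimensional, then $\bN : \Hom(X,X') \to \Hom(\bN X,\bN X')$ is bijective.
\item A Serre dual of $X$ is isomorphic to $\bN X$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Hom(Y[j],\bN X) \cong \Ext^j(X,Y)^*$ for $Y \in \cM$. This gives (1) by (K2), and (2) by Lemma~\ref{lem:bounded}. Next,
\[
  \Hom(\bN X,\bN X') \cong \Hom(X',\bN X)^* \cong \Hom(X,X')^{**}.
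\]
By \eqref{eq:Nf}, the map in (3) becomes the canonical map to the double dual. Finally, by the Yoneda lemma a Serre dual admits a morphism to $\bN X$ that is bijective on maps from compact objects. Such a morphism is invertible by (K1).
\end{proof}

\subsection{Classification of twisted traces}

\begin{theorem}
\label{thm:bijection}
The formula $\tr_P(f) = \ctr_P(\xi_P f)$ defines a bijection from the set of natural transformations $\xi : \Sigma \to \bN|_{\cI}$ to the set of $\Sigma$-twisted traces on $\cI$. The trace is non-degenerate if and only if $\xi$ is invertible.
\end{theorem}
\begin{proof}
By \eqref{eq:univ}, the formula matches arbitrary families of morphisms $\xi_P : \Sigma P \to \bN P$ with arbitrary families of linear forms $\tr_P$. For $f : P \to Q$ and $g : Q \to \Sigma P$ we have
\[
  \ctr_Q(\xi_Q \Sigma(f) g) = \tr_Q(\Sigma(f) g), \qquad \ctr_Q(\bN(f) \xi_P g) = \tr_P(gf).
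\]
So, by \eqref{eq:univ} again, the naturality of $\xi$ is equivalent to the cyclicity of $\tr$. Non-degeneracy means that $\Hom(Y,\xi_P)$ is bijective for all compact $Y$, which by (K1) means that $\xi_P$ is invertible.
\end{proof}

\section{Compatibility with the module structure}
\label{sec:compatible}

\subsection{The twisted module structure of $\bN$}

Let a rigid monoidal category $\cC$ act linearly on $\cM$. The action extends to $\hM$ and preserves injectives by \eqref{eq:adj}. Hence $\cC$ acts on $\bK$, preserving $\bD^b(\cM)$. As in \cite{SS1}, we use the closing operator
\begin{gather*}
  \cl_X : \Hom(J \act X, J' \act X^{**}) \to \Hom(J,J'), \\
  \cl_X(f) = (J' \act \ev_{X^*})(f \act X^*)(J \act \coev_X).
\end{gather*}
For $M \in \bD^b(\cM)$, define $\Psi_{M,X} : \bN M \act X^{**} \to \bN(M \act X)$ by the condition
\begin{equation}
\label{eq:Psi}
  \ctr_{M \act X}(\Psi_{M,X} f) = \ctr_M(\cl_X f) \qquad (f : M \act X \to \bN M \act X^{**}).
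\end{equation}

\begin{lemma}
The morphisms $\Psi_{M,X}$ make $\bN$ a twisted module functor. Hence so is each $\Nak_j$.
\end{lemma}
\begin{proof}
Under \eqref{eq:univ}, composition with $\Psi_{M,X}$ is the chain of bijections
\[
  \Hom(J,\bN M \act X^{**}) \cong \Hom(J \act X^*,\bN M) \cong \Hom(M,J \act X^*)^* \cong \Hom(M \act X,J)^*.
\]
So $\Psi_{M,X}$ is invertible. The other properties can be tested with \eqref{eq:univ}, using \eqref{eq:Nf} and \eqref{eq:Psi}. Naturality in $M$ follows from the naturality of $\cl_X$ in $J$ and $J'$. Naturality in $X$ follows from $\cl_X(f(M \act a)) = \cl_{X'}((\bN M \act a^{**})f)$ for $a : X \to X'$. The two axioms follow from $\cl_{\one} = \id$ and $\cl_{X \otimes Y} = \cl_X \cl_Y$.
\end{proof}

\subsection{Module-compatible traces}

Let $\cI$ be $\cC$-stable and let $\Sigma$ be a twisted module functor. A $\Sigma$-twisted trace is {\em module-compatible} if
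\[
  \tr_{P \act X}(\Psi^{\Sigma}_{P,X} f) = \tr_P(\cl_X f)
\]
for all $P \in \cI$, $X \in \cC$ and $f : P \act X \to \Sigma P \act X^{**}$.

\begin{theorem}
\label{thm:compatible}
A $\Sigma$-twisted trace is module-compatible if and only if the corresponding $\xi$ is a morphism of twisted module functors.
\end{theorem}
\begin{proof}
For $f$ as above we have
\begin{align*}
  \ctr_{P \act X}(\xi_{P \act X} \Psi^{\Sigma}_{P,X} f) &= \tr_{P \act X}(\Psi^{\Sigma}_{P,X} f), \\
  \ctr_{P \act X}(\Psi_{P,X} (\xi_P \act X^{**}) f) &= \ctr_P(\xi_P \cl_X f) = \tr_P(\cl_X f).
\end{align*}
By \eqref{eq:univ}, the left-hand sides agree for all $f$ exactly when $\xi_{P \act X} \Psi^{\Sigma}_{P,X} = \Psi_{P,X}(\xi_P \act X^{**})$.
\end{proof}

In top degree the answer involves only functors between abelian categories. For $\cM$ finite and $m = 0$, the next result is \cite[Theorem 1.1]{SS1}.

\begin{corollary}
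\label{cor:top}
Let $\cI \subset \cM$ be $\cC$-stable. Assume that $\pd P \le m$ for all $P \in \cI$, and that every object of $\cM$ is a quotient of an object of $\cI$. Let $F : \cM \to \cM$ be a right exact twisted module functor. Then $F$-twisted traces of degree $m$ on $\cI$ correspond bijectively to natural transformations $F \to \Nak_m$. The module-compatible ones correspond to morphisms of twisted module functors.
\end{corollary}
\begin{proof}
By Lemmas~\ref{lem:bounded} and~\ref{lem:N}, $\Hom(FP[m],\bN P) = \Hom(FP,\Nak_m P)$ for $P \in \cI$. So Theorems~\ref{thm:bijection} and~\ref{thm:compatible} give the assertion with $F$ and $\Nak_m$ restricted to $\cI$.

Let $\xi$ be a natural transformation on $\cI$, and choose a presentation $P_1 \to P_0 \xrightarrow{\pi} M \to 0$ with $P_i \in \cI$. Since $F$ is right exact, there is a unique $\xi_M$ with $\xi_M F(\pi) = \Nak_m(\pi) \xi_{P_0}$. For any $a : P \to M$ with $P \in \cI$, covering $P \times_M P_0$ by an object of $\cI$ shows that $\xi_M F(a) = \Nak_m(a) \xi_P$. Thus $\xi$ extends uniquely to a natural transformation on $\cM$. Compatibility with the action also passes from $\cI$ to $\cM$, because $F(\pi) \act X^{**}$ is an epimorphism.
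\end{proof}

\section{Applications to exact module categories}
\label{sec:exact}

\subsection{Exact module categories}

A {\em tensor category} is a locally finite abelian rigid monoidal category with bilinear tensor product and simple unit \cite{EGNO}. Fix such a category $\cC$. By a {\em module category} we now mean a non-zero locally finite abelian category $\cM$ with a right action of $\cC$ that is bilinear and exact in both variables. The action extends to a biexact functor $\hM \times \hC \to \hM$. If $M$ and $X$ are non-zero, then so is $M \act X$, because $M$ embeds in $M \act (X \otimes X^*)$.

\begin{definition}
A module category $\cM$ is {\em exact} if $M \act I$ is injective in $\hM$ for all $M \in \cM$ and all injective $I \in \hC$.
\end{definition}

For finite $\cC$ and $\cM$ this is equivalent to the notion of Etingof and Ostrik \cite{EO}. The next lemma extends basic results of that paper.

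\begin{lemma}
\label{lem:exact}
Let $\cM$ be an exact module category.
\begin{enumerate}
\item Every twisted module functor $G : \cM \to \hM$ is exact.
\item For every epimorphism $q : E \to L$ in $\cM$, there is an epimorphism $\varepsilon : Y \to \one$ in $\cC$ such that $L \act \varepsilon$ factors through $q$.
\item If $\cM$ is indecomposable and $L \ne 0$, then every object of $\cM$ is a quotient of $L \act X$ for some $X \in \cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I$ be an injective hull of $\one$. Every $M \in \cM$ embeds in the injective object $M \act I$. This object is the union of the $M \act Y$, where $\one \subset Y \subset I$ and $Y \in \cC$.

(1) Extend $G$ to $\hM$ and $(-)^{**}$ to $\hC$ by filtered colimits. If $\mathsf{E}$ is a short exact sequence in $\cM$, then $\mathsf{E} \act I$ splits. So $G(\mathsf{E}) \act I^{**} \cong G(\mathsf{E} \act I)$ is exact. The functor $(-) \act I^{**}$ is exact and faithful, hence $G(\mathsf{E})$ is exact.

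(2) Let $K = \ker q$ and let $x \in \Ext^1(L,K)$ be the class of $q$. The embedding $K \to K \act I$ extends to $E$, and the extension lands in $K \act Y_0$ for some inclusion $\iota : \one \to Y_0$ in $\cC$. Hence $(K \act \iota) \circ x = 0$. By \eqref{eq:adj}, this says that $x \circ (L \act {}^*\iota) = 0$. Take $\varepsilon = {}^*\iota$.

(3) For simple objects, write $S \sim T$ if $S$ is a composition factor of some $T \act X$. This relation is reflexive and transitive. If $S \sim T$, the injectivity of $S \act I$ gives a non-zero morphism $T \act X \to S \act Y$ with $Y \in \cC$. By \eqref{eq:adj}, $T$ embeds in $S \act (Y \otimes X^*)$, so $\sim$ is symmetric. Also by \eqref{eq:adj}, $S$ is a quotient of $T \act (X \otimes {}^*Y)$.

A non-split extension of $T$ by $S$ embeds in $S \act I$, which forces $T \sim S$. Therefore $\cM$ is a direct sum of $\cC$-stable subcategories indexed by the equivalence classes, and there is only one class. Taking for $T$ a simple quotient of $L$, we obtain (3) for simple objects.

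In general, let $M \to S$ be a simple quotient with kernel $M'$, and choose an epimorphism $L \act X \to S$. By (2), there is a morphism $L \act (X \otimes Y) \to M$ whose composite with $M \to S$ is an epimorphism. By induction on the length, $M'$ is a quotient of some $L \act X'$. Then $M$ is a quotient of $L \act ((X \otimes Y) \oplus X')$.
\end{proof}

For the rest of this section, $\cM$ is indecomposable and exact.

\begin{lemma}
\label{lem:faithful}
Each $\Nak_j$ is exact, and either zero or faithful. If $\Nak_j(L)$ has finite length for one $L \ne 0$, then $\Nak_j(\cM) \subset \cM$. Every non-zero $P \in \cP(\cM)$ satisfies $\pd P = \max\{ j \mid \Nak_j \ne 0 \}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exact}, $\Nak_j$ is exact and each of its values is a quotient of some $\Nak_j(L) \act X^{**}$, for any given $L \ne 0$. This proves the first two claims. By Lemma~\ref{lem:N}(2), $\pd P$ is the largest $j$ with $\Nak_j(P) \ne 0$, and the last claim follows.
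\end{proof}

\subsection{A dichotomy for the Nakayama functors}

The following theorem is the key step. It does not assume that $\cP(\cM) \ne 0$.

\begin{theorem}
\label{thm:dichotomy}
Suppose that some $\Nak_j$ is non-zero, and let $e$ be minimal with $\Nak_e \ne 0$. If some $\Nak_e(M)$ has a non-zero quotient of finite length, then $\Nak_j = 0$ for all $j \ne e$, and $\Nak_e$ is an autoequivalence of $\cM$.
\end{theorem}
\begin{proof}
We use two ways of realizing morphisms in $\bK$. Let $U \in \cM$.
\begin{itemize}
\item[(a)] Every morphism $\Nak_e(U) \to T$ with $T \in \cM$ is induced by a morphism $\bN U \to T[e]$. Indeed, $\bN U$ has no cohomology in degrees $> -e$, so truncation gives such a morphism in $\bD(\hM)$, and (K3) applies.
\item[(b)] Every subobject $B \subset \Nak_e(U)$ of finite length is the image of the map induced by some morphism $Z[e] \to \bN U$ with $Z \in \cM$. Indeed, take a subobject $Z$ of the cocycles that has finite length and maps onto $B$, and use (K2).
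\end{itemize}

\smallskip\noindent\underline{Step 1: concentration and finite length}.
Let $\varphi : \bN M \to T[e]$ induce an epimorphism onto a non-zero $T \in \cM$. Let $L$ be simple. Then $\Nak_e(L) \ne 0$, so we can choose $\psi : Z[e] \to \bN L$ as in (b) with $B \ne 0$. By Lemma~\ref{lem:exact}(3) there is an epimorphism $\pi : T \act X^{**} \to Z$. Consider the composite
\begin{equation}
\label{eq:theta}
  \bN(M \act X) \cong \bN M \act X^{**} \xrightarrow{\varphi \act X^{**}} (T \act X^{**})[e] \xrightarrow{\pi[e]} Z[e] \xrightarrow{\psi} \bN L.
\end{equation}
By Lemma~\ref{lem:N}(3), it equals $\bN f$ for some $f : M \act X \to L$ in $\cM$. The image of $\Nak_e(f)$ is $B$. So $f$ is non-zero, hence an epimorphism, and therefore $\Nak_e(L) = B$ has finite length. For $j \ne e$ we have $\Nak_j(f) = 0$, because \eqref{eq:theta} factors through $Z[e]$. By Lemma~\ref{lem:faithful}, $\Nak_j = 0$ for $j \ne e$, and $\Nak_e$ is an exact faithful endofunctor of $\cM$.

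\smallskip\noindent\underline{Step 2: fullness}.
Let $h : \Nak_e(U) \to \Nak_e(V)$. By (b), choose $\psi' : Z'[e] \to \bN V$ inducing an epimorphism $q : Z' \to \Nak_e(V)$. Apply Lemma~\ref{lem:exact}(2) to the pullback of $q$ along $h$, and identify $\Nak_e(U) \act Y^{**}$ with $\Nak_e(U \act Y)$. This gives an epimorphism $\varepsilon : Y \to \one$ and a morphism $h' : \Nak_e(U \act Y) \to Z'$ with $q h' = h \Nak_e(U \act \varepsilon)$.

By (a), $h'$ is induced by a morphism $\bN(U \act Y) \to Z'[e]$. Its composite with $\psi'$ is $\bN f'$ for some $f' : U \act Y \to V$, and then $\Nak_e(f') = h \Nak_e(U \act \varepsilon)$. Since $\Nak_e$ is faithful, $f'$ vanishes on the kernel of $U \act \varepsilon$. So $f' = f''(U \act \varepsilon)$ for some $f'' : U \to V$, and $h = \Nak_e(f'')$.

\smallskip\noindent\underline{Step 3: essential surjectivity}.
By Lemma~\ref{lem:exact}(3), every object is the cokernel of a morphism between objects of the form $\Nak_e(L) \act X^{**} \cong \Nak_e(L \act X)$. Since $\Nak_e$ is full and exact, every object lies in its essential image.
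\end{proof}

\subsection{Existence and uniqueness of non-degenerate traces}

\begin{theorem}
\label{thm:gorenstein}
The following are equivalent:
\begin{enumerate}
\item There are a non-zero $\cC$-stable $\cI \subset \cM$, a twisted module functor $F : \cM \to \cM$, and a non-degenerate module-compatible $F$-twisted trace of some degree $n$ on $\cI$.
\item Some non-zero object of $\cM$ has a Serre dual.
\item $\cP(\cM) \ne 0$, and the hypothesis of Theorem~\ref{thm:dichotomy} holds.
\item $\cP(\cM) \ne 0$, only one functor $\Nak_d$ is non-zero, and it is an autoequivalence of $\cM$.
\end{enumerate}
If they hold, one can take $\cI = \cP(\cM)$ in {\em (1)}. Moreover, any data as in {\em (1)} satisfy $\cI \subset \cP(\cM)$, $n = d$ and $F \cong \Nak_d$ as twisted module functors, and every module-compatible $F$-twisted trace of degree $d$ on $\cI$ is a scalar multiple of the given one.
\end{theorem}
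\begin{proof}
\underline{(1) $\Rightarrow$ (2)}. For $P \in \cI$, the object $FP[n]$ is a Serre dual of $P$.

\underline{(2) $\Rightarrow$ (3)}. If $P \ne 0$ has a Serre dual, then $\bN P \in \bD^b(\cM)$ and $P \in \cP(\cM)$ by Lemma~\ref{lem:N}. By Lemma~\ref{lem:faithful} some $\Nak_j$ is non-zero, and $\Nak_e(P)$ is non-zero. It has finite length.

\underline{(3) $\Rightarrow$ (4)}. This is Theorem~\ref{thm:dichotomy}.

\underline{(4) $\Rightarrow$ (1)}. For $P \in \cP(\cM)$ the complex $\bN P$ is isomorphic to a bounded below one, so it is an injective resolution of $\Nak_d(P)[d]$. The resulting isomorphisms $\Nak_d(P)[d] \to \bN P$ are natural and compatible with the action. Now apply Theorems~\ref{thm:bijection} and~\ref{thm:compatible}.

Given data as in (1), we have $FP[n] \cong \bN P$ for $P \in \cI$. Hence $\cI \subset \cP(\cM)$ and $n = d$. By Lemmas~\ref{lem:exact} and~\ref{lem:faithful}, Corollary~\ref{cor:top} applies with $m = d$. It gives a morphism $F \to \Nak_d$ of twisted module functors that is invertible on $\cI$. It is invertible everywhere, since both functors are exact and every object has a presentation by objects of $\cI$.

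It remains to see that an endomorphism $\xi$ of the twisted module functor $\Nak_d$ is a scalar. If $L$ is simple, then $\Nak_d(L)$ is simple, so $\xi_L$ is a scalar $\lambda$. Then $\xi - \lambda$ vanishes on all $L \act X$, and hence on $\cM$ by Lemma~\ref{lem:exact}(3).
\end{proof}

\begin{definition}
We call $\cM$ {\em Gorenstein of dimension $d$} if these conditions hold.
\end{definition}

The requirement $\cP(\cM) \ne 0$ in (3) is often redundant.

\begin{theorem}
\label{thm:automatic}
Assume that every object of $\cC$ lies in a tensor subcategory $\cC_0$ with $\cP(\cC_0) \ne 0$. Then the hypothesis of Theorem~\ref{thm:dichotomy} alone implies that $\cM$ is Gorenstein.
\end{theorem}
\begin{proof}
Let $f : M \act X \to L$ be the epimorphism found in Step 1 of Theorem~\ref{thm:dichotomy}. Let $U \in \cM$ and $j > e$. Since $\bN f$ factors through $Z[e]$, the map $\Hom(U[j],\bN f)$ is zero. It is the transpose of $\Ext^j(f,U)$, so $\Ext^j(f,-) = 0$. By Lemma~\ref{lem:exact}(2) there is an epimorphism $\varepsilon : Y \to \one$ such that $L \act \varepsilon$ factors through $f$. Using \eqref{eq:adj}, we get
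\[
  \Ext^j(L \act (\varepsilon \otimes V), -) = 0 \qquad (j > e, \ V \in \cC).
\]
Let $K = \ker \varepsilon$ and let $\eta \in \Ext^1(\one,K)$ be the class of $\varepsilon$. By the long exact sequence, every class in $\Ext^j(L \act V,U)$ with $j > e$ factors through $L \act (\eta \otimes V)$.

Choose $\cC_0$ containing $Y$, a non-zero $W \in \cP(\cC_0)$, and an integer $r$ larger than the projective dimension of $W$ in $\cC_0$. Apply the last observation successively to $V = K^{\otimes i} \otimes W$ for $0 \le i < r$. It shows that every class in $\Ext^j(L \act W,U)$ with $j \ge e + r$ factors through the image under $L \act (-)$ of a class in $\Ext^r_{\cC_0}(W,K^{\otimes r} \otimes W) = 0$. So $L \act W$ is a non-zero object of $\cP(\cM)$.
\end{proof}

\section{Applications to tensor categories}
\label{sec:tensor}

\subsection{Traces of all degrees}

A tensor category $\cC$ is an indecomposable exact module category over itself. Put $\omega = \bN\one$, so that $\Psi_{\one,X} : \omega \otimes X^{**} \to \bN X$ is an isomorphism. By Theorem~\ref{thm:gorenstein}, $\cC$ is Gorenstein of dimension $d$ if and only if $\cP(\cC) \ne 0$ and $\omega \cong \alpha[d]$ in $\bD(\hC)$ for an invertible object $\alpha$.

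Throughout this section we assume that $\cP := \cP(\cC)$ is non-zero. It is a two-sided ideal. It is closed under duals, since ${}^*P$ is a retract of ${}^*P \otimes P \otimes {}^*P$, and similarly for $P^*$. Every $Y \in \cC$ is a quotient of $P \otimes {}^*P \otimes Y$ and a subobject of $P \otimes P^* \otimes Y$, for any non-zero $P \in \cP$. By Lemma~\ref{lem:faithful}, there is an $m$ with $\pd P \le m$ for all $P \in \cP$ and $H^i(\omega) = 0$ for $i < -m$.

Fix $\sigma \in \cC$ and $n \ge 0$, and put $\Sigma P = \sigma[n] \otimes P^{**}$. A morphism $\zeta : \sigma[n] \to \omega$ in $\bD(\hC)$ gives morphisms
\[
  \xi_P = \Psi_{\one,P}(\zeta \otimes P^{**}) : \Sigma P \to \bN P \qquad (P \in \cP).
\]
They lie in $\bK$ by (K3) and Lemma~\ref{lem:N}(2), and they form a morphism of twisted module functors. Let $\tr^{\zeta}$ be the corresponding trace.

\begin{theorem}
\label{thm:all-degrees}
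The map $\zeta \mapsto \tr^{\zeta}$ is a bijection from $\Hom_{\bD(\hC)}(\sigma[n],\omega)$ to the space of module-compatible $\Sigma$-twisted traces on $\cP$.
\end{theorem}

For $X \in \bD^b(\cC)$, consider the coend of vector spaces
\[
  T(X) = \int^{Q \in \cP} \Hom(Q,X) \otimes_{\kk} \Hom(\one,Q).
\]
The following lemma is a twisted version of the description of modified traces by the admissible skein module of the disc \cite{CGP}.

\begin{lemma}
\label{lem:pairing}
Module-compatible $\Sigma$-twisted traces $\tr$ on $\cP$ correspond bijectively to linear forms $b$ on $T(\sigma[n])$, via $b(v \otimes u) = \tr_Q((\sigma[n] \otimes u^{**}) v)$.
\end{lemma}
\begin{proof}
Cyclicity shows that $b$ is well defined. Conversely, given $b$ and $f : P \to \Sigma P$, let $f^{\sharp} : P \otimes P^* \to \sigma[n]$ be the adjoint of $f$, and set $\tr_P(f) = b(f^{\sharp} \otimes \coev_P)$.

This is cyclic, because $(a \otimes P^*)\coev_P = (Q \otimes a^*)\coev_Q$ for $a : P \to Q$. It is module-compatible, because $\coev_{P \otimes X} = (P \otimes \coev_X \otimes P^*)\coev_P$ and $(\cl_X f)^{\sharp} = f^{\sharp}(P \otimes \coev_X \otimes P^*)$.

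The two constructions are mutually inverse. In one direction, use the identities $((\sigma[n] \otimes u^{**})v)^{\sharp} = v(Q \otimes u^*)$ and $(Q \otimes u^*)\coev_Q = u$. In the other, use $\cl_{P^*}((\sigma[n] \otimes \coev_P^{**})f^{\sharp}) = f$.
\end{proof}

\begin{lemma}
\label{lem:coend}
Let $X$ be a bounded complex of objects of $\cP$, concentrated in degrees $\le 0$. Then composition $\mu : T(X) \to \Hom(\one,X)$ is bijective.
\end{lemma}
\begin{proof}
Call a quasi-isomorphism $X \to Y$ a {\em model} if $Y$ is a complex of the same kind as $X$. We claim that, for any quasi-isomorphism $X \to Y'$ of bounded complexes in $\cC$, the truncation $\tau_{\le 0} Y'$ maps quasi-isomorphically to a model. To see this, go through the negative degrees in increasing order. At each one, embed the term in an object of $\cP$ and replace the next term by the pushout. The resulting complex $Y$ has $Y^i \in \cP$ for $i < 0$. Then also $Y^0 \in \cP$, because $Y \cong X$ in $\bD^b(\cC)$.

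For a model $Y$, let $j_Y : Y^0 \to Y \cong X$ be the morphism of $\bD^b(\cC)$ given by the inclusion. It satisfies $j_Y \partial = 0$, where $\partial : Y^{-1} \to Y^0$ is the differential. The claim and the calculus of fractions give two facts for $Q \in \cC$.
\begin{itemize}
\item Every morphism $Q \to X$ has the form $j_Y a$, for some model $Y$ and some $a : Q \to Y^0$.
\item If $j_Y a = 0$, then $a$ factors through $\partial$ after passing to a further model.
\end{itemize}
The first fact, for $Q = \one$, shows that $\mu$ is surjective.

Since $\cP$ is closed under direct sums, every element of $T(X)$ is the class of a single tensor $v \otimes u$. Suppose that $vu = 0$. By the two facts, there is a model $Y$ with $v = j_Y a$ and $au = \partial h$ for some $h : \one \to Y^{-1}$. In $T(X)$ we then have
\[
  v \otimes u = j_Y \otimes au = j_Y \otimes \partial h = j_Y \partial \otimes h = 0. \qedhere
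\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all-degrees}]
First, if $X$ is a bounded complex of objects of $\cP$, then
\begin{equation}
\label{eq:KD}
  \Hom_{\bD(\hC)}(X,\omega) = \Hom_{\bK}(X,\omega) \cong \Hom(\one,X)^*.
\end{equation}
It suffices to check the equality for $X = P[j]$ with $P \in \cP$. There it follows from \eqref{eq:adj} and (K3), since $\omega \otimes P^* \cong \bN({}^*P)$ is isomorphic to a bounded below complex.

Now take $r > m$ and an exact sequence $0 \to K \to R_r \to \cdots \to R_0 \to \sigma \to 0$ with $R_i \in \cP$. For $X = (R_r \to \cdots \to R_0)[n]$ we get a triangle
\[
  K[n+r] \to X \xrightarrow{\ \varepsilon \ } \sigma[n] \to K[n+r+1].
\]
Since $n + r > m$, the morphism $\varepsilon$ induces bijections $\Hom(Q,X) \to \Hom(Q,\sigma[n])$ for all $Q \in \cP$, and hence $T(X) \cong T(\sigma[n])$. For the same reason it induces a bijection $\Hom_{\bD(\hC)}(\sigma[n],\omega) \to \Hom_{\bD(\hC)}(X,\omega)$. With \eqref{eq:KD} and Lemma~\ref{lem:coend}, we obtain bijections
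\[
  \Hom_{\bD(\hC)}(\sigma[n],\omega) \cong \Hom(\one,X)^* \xrightarrow{\ \mu^* \ } T(X)^* \cong T(\sigma[n])^*.
\]
Their composite sends $\zeta$ to the form $v \otimes u \mapsto \ctr_{\one}((\zeta v) u)$, where $\zeta v$ is regarded as a morphism in $\bK$ by \eqref{eq:KD}.

On the other hand, the naturality of $\Psi$ and \eqref{eq:Nf} give
\[
  \tr^{\zeta}_Q((\sigma[n] \otimes u^{**})v) = \ctr_Q(\bN(u)(\zeta v)) = \ctr_{\one}((\zeta v)u).
\]
So this form is the one attached to $\tr^{\zeta}$ by Lemma~\ref{lem:pairing}.
\end{proof}

\subsection{Pivotal case}

Let $\piv : \id_{\cC} \to (-)^{**}$ be a pivotal structure. It identifies $\id_{\cC}$ with the twisted module functor $\one \otimes (-)^{**}$. A {\em right modified trace of degree $n$} is a module-compatible $\id_{\cC}$-twisted trace of degree $n$. Left modified traces are defined using the left action, and a trace is {\em two-sided} if it is both left and right. For $n = 0$ these are the ordinary notions.

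\begin{corollary}
\label{cor:ext}
Let $\cC$ be pivotal and Gorenstein of dimension $d$. For $n \ge 0$, the space of right modified traces of degree $n$ on $\cP$ is isomorphic to $\Ext^{d-n}_{\cC}(\one,\alpha)$. A non-zero one of degree $d$ exists if and only if $\alpha \cong \one$. It is then non-degenerate and unique up to a scalar.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:all-degrees} with $\sigma = \one$. A non-zero morphism $\one \to \alpha$ is invertible, and then so is each $\xi_P$.
\end{proof}

\subsection{Two-sided traces}

Applying Section~\ref{sec:compatible} to the left action gives isomorphisms $\Phi_{X,Y} : {}^{**}X \otimes \bN Y \to \bN(X \otimes Y)$. Closing a strand on the left commutes with closing a strand on the right. So \eqref{eq:Psi} and its mirror image give
\begin{equation}
\label{eq:bimodule}
  \Phi_{X,Y}({}^{**}X \otimes \Psi_{\one,Y}) = \Psi_{X,Y}(\Phi_{X,\one} \otimes Y^{**}).
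\end{equation}
As in \cite{FSS, SS1}, put $g_X = \Psi_{\one,X}^{-1} \Phi_{X,\one} : {}^{**}X \otimes \omega \to \omega \otimes X^{**}$.

\begin{theorem}
\label{thm:two-sided}
Let $\cC$ be pivotal and let $\zeta : \one[n] \to \omega$ be a morphism in $\bD(\hC)$, where $n \ge 0$. The right modified trace $\tr^{\zeta}$ is two-sided if and only if
\begin{equation}
\label{eq:central}
  g_X({}^{**}X \otimes \zeta) = \zeta \otimes (\piv_X \piv_{{}^{**}X}) \qquad \text{for all } X \in \cC.
\end{equation}
\end{theorem}
\begin{proof}
The trace corresponds to $\xi_P = \Psi_{\one,P}(\zeta \otimes \piv_P)$. By the mirror image of Theorem~\ref{thm:compatible}, it is a left trace if and only if
\[
  \xi_{X \otimes P}(\piv_{{}^{**}X} \otimes P[n]) = \Phi_{X,P}({}^{**}X \otimes \xi_P) \qquad (X \in \cC, \ P \in \cP).
\]
Let $\delta_X$ be the difference of the two sides of \eqref{eq:central}. By \eqref{eq:bimodule} and the module axiom for $\Psi$, the two sides of the last equation differ by $\Psi_{X,P}(\Psi_{\one,X} \otimes P^{**})(\delta_X \otimes \piv_P)$. So the trace is two-sided if and only if $\delta_X \otimes P = 0$ for all $X \in \cC$ and $P \in \cP$.

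Assume this holds, and let $\delta_X^{\sharp} : ({}^{**}X \otimes X^*)[n] \to \omega$ be the adjoint of $\delta_X$. Then $\delta_X^{\sharp} \otimes P^{**} = 0$ for all $P \in \cP$, because $X^* \otimes P^{**} \in \cP$. The injectivity in Theorem~\ref{thm:all-degrees}, for $\sigma = {}^{**}X \otimes X^*$, gives $\delta_X^{\sharp} = 0$. Hence $\delta_X = 0$.
\end{proof}

We call a pivotal Gorenstein tensor category {\em spherical} if \eqref{eq:central} holds for an isomorphism $\zeta : \one[d] \to \omega$ in $\bD(\hC)$. For finite categories this is the notion of \cite{DSPS}, in the form given in \cite{SS1}.

\begin{corollary}
\label{cor:spherical}
A pivotal Gorenstein tensor category of dimension $d$ has a non-zero two-sided modified trace of degree $d$ on $\cP$ if and only if it is spherical. If it is ribbon, this happens if and only if it is unimodular.
\end{corollary}
\begin{proof}
The first claim follows from Corollary~\ref{cor:ext} and Theorem~\ref{thm:two-sided}. For the second, we show as in \cite[Theorem 3.3.1]{GKP1} that every right modified trace on a ribbon category is two-sided. Let $c$ be the braiding and let $f : X \otimes P \to X \otimes P[n]$. By cyclicity and right compatibility,
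\[
  \tr_{X \otimes P}(f) = \tr_P\bigl(\cl_X(c_{X,P[n]} \, f \, c_{X,P}^{-1})\bigr),
\]
where $\piv$ is suppressed. In the ribbon category $\bD^b(\cC)$, the argument of $\tr_P$ equals the left closure of $f$.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{lemma}
\label{lem:ascent}
Let $F : \cC \to \cC'$ be a functor between tensor categories with an exact left adjoint $L$ and an exact right adjoint $R$. Suppose that $\one \in \cC'$ has a Serre dual $\chi[d]$ with $\chi \in \cC'$, and that $L\one \ne 0$. Then $\cC$ is Gorenstein of dimension $d$, and $\alpha \otimes (L\one)^{**} \cong R\chi$.
\end{lemma}
\begin{proof}
For $Y \in \bD^b(\cC)$ we have
\[
  \Hom(L\one,Y)^* \cong \Hom(\one,FY)^* \cong \Hom(FY,\chi[d]) \cong \Hom(Y,R\chi[d]).
\]
Now apply Theorem~\ref{thm:gorenstein} and Lemma~\ref{lem:N}(4).
\end{proof}

\begin{example}
Let $\operatorname{char} \kk = 0$. Let $G$ be an affine algebraic supergroup with underlying group $G_0$. Let $\mathfrak{u}$ be the Lie algebra of the unipotent radical of $G_0$, and put $d = \dim \mathfrak{u}$. The cohomology of $G_0$ consists of the invariants of a Levi subgroup in the cohomology of $\mathfrak{u}$ \cite{Ho}. By Poincar\'e duality for $\mathfrak{u}$, the unit super-representation of $G_0$ has the Serre dual $(\bigwedge^d \mathfrak{u})[d]$. By the PBW theorem, induction and coinduction from $G_0$ to $G$ are exact and preserve finite dimension. So $\Rep(G)$ is Gorenstein of dimension $d$. By Lemma~\ref{lem:faithful}, it has a non-zero projective object only if $d = 0$.

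By Deligne's theorem \cite{De}, a finitely generated symmetric tensor category of moderate growth is of the form $\Rep(G,z)$ for such a $G$. As an abelian category this is a direct summand of $\Rep(G)$, so it is Gorenstein by Theorem~\ref{thm:gorenstein}(2). It follows that Theorem~\ref{thm:automatic} applies to every symmetric tensor category of moderate growth in characteristic zero.
\end{example}

\begin{example}
\label{ex:graded}
Let $\operatorname{char} \kk = 0$, let $a \ge 2$ be even, and let $r \ge 1$. Put
\[
  \Lambda = \kk[x] \otimes {\textstyle\bigwedge}(y_1,\dots,y_r), \qquad \deg x = a, \quad \deg y_i = 1.
\]
With primitive generators and the Koszul sign rule, the finite-dimensional $\mathbb{Z}$-graded $\Lambda$-modules form a symmetric tensor category $\cC$. Let $\kk(i)$ be the one-dimensional module in degree $i$.

Among graded $\kk[x]$-modules, $\kk(0)$ has the Serre dual $\kk(a)[1]$. The module induced from $\kk(0)$ occupies the degrees $0,\dots,r$. The module coinduced from $\kk(a)$ occupies the degrees $a-r,\dots,a$. By Lemma~\ref{lem:ascent}, $\cC$ is Gorenstein with $d = 1$ and $\alpha = \kk(a-r)$.

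The space $\Ext^1(\one,\kk(i))$ is dual to the space of generators of $\Lambda$ in degree $i$. Corollary~\ref{cor:ext} therefore gives the following for ordinary modified traces on the proper ideal $\cP(\cC)$.
\begin{itemize}
\item If $a = r$, then $\cC$ is unimodular, but there is no non-zero such trace.
\item If $a = r+1$, then $\cC$ is not unimodular, but such traces form a space of dimension $r$.
\end{itemize}
\end{example}

\begin{example}
Let $\operatorname{char} \kk = p$, let $G$ be a profinite group, and let $\Rep(G)$ be its category of finite-dimensional discrete representations. Every object lies in the representation category of a finite quotient, so Theorem~\ref{thm:automatic} applies.

If $G$ is $p$-adic analytic of dimension $d$, it has an open pro-$p$ subgroup satisfying Poincar\'e duality in dimension $d$ \cite{La}. By Lemma~\ref{lem:ascent}, $\Rep(G)$ is Gorenstein of dimension $d$. The ordinary modified traces on its objects of finite projective dimension then form the space $H^d(G,\alpha)$.

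If instead $G$ is a free pro-$p$ group of rank $2$, then every non-zero object has projective dimension $1$, and $\one$ is the only invertible object. If $\Rep(G)$ were Gorenstein, then $H^1(G,\kk)$ would be dual to $H^0(G,\kk)$, which is false. So no non-zero ideal of $\Rep(G)$ has a non-degenerate twisted trace of any degree.
\end{example}

\end{document}
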